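\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\title[Pseudosolitons and minimal hypersurfaces]{Pseudosolitons and minimal hypersurfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q05, 53E10, 58A15}
\keywords{mean curvature flow, solitons, minimal hypersurfaces, Monge-Amp\`ere systems, contact equivalence}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ct}{Theorem 2.3}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MA}{Monge-Amp\`ere }

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\X$ be a vector field on an oriented Riemannian manifold of dimension at
least $3$. By a theorem of Hungerb\"uhler and Mettler, the \MA system of the
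soliton equation $\H+\X^\perp=0$ is equivalent to a minimal hypersurface system
precisely when $\X$ is a gradient. We give a short, self-contained proof. Both
implications are derived from one identity, which expresses the soliton equation
as a twisted exterior derivative of the area form.
\end{abstract}

\maketitle

\section{Introduction}

Among the solutions of the mean curvature flow in a Riemannian manifold
$(M^{n+1},g)$, the solitons are those which are carried along by the flow of a
conformal Killing vector field $\X$. With suitable conventions for sign and
scale, the initial hypersurface of a soliton satisfies
\begin{equation}\label{soli}
\H+\X^\perp=0,
\end{equation}
where $\H$ is its mean curvature vector and $\X^\perp$ is the normal part of
$\X$, see~\cite{HS}. This equation makes sense for every vector field, and we
adopt the terminology of~\cite{HM}.

\begin{definition}
Given any $\X\in\mathfrak{X}(M)$, the solutions of \eqref{soli} are the
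$\X$-\textit{pseudosoliton hypersurfaces} of $(M,g)$.
\end{definition}

Smoczyk~\cite{Sm} related the solitons of gradient vector fields to minimal
submanifolds. Hungerb\"uhler and Mettler~\cite{HM} showed that for other vector
fields not even a contact transformation turns \eqref{soli} into a minimal
hypersurface equation. They encoded \eqref{soli} as a \MA system (M.A.S.) on the
unit tangent bundle $U$ and proved the

\begin{ct}
Let $(M,g)$ be an oriented Riemannian manifold of dimension $n+1\geq3$ and
$\X\in\mathfrak{X}(M)$. Then $\X$ is a gradient vector field if and only if the
$\X$-pseudosoliton M.A.S. is equivalent to a minimal hypersurface M.A.S.
\end{ct}

The proof in~\cite{HM} has three parts. The gradient case is obtained from the
conformal transformation law of the connection forms. In the other direction,
a corollary of the Lepage decomposition theorem shows that an equivalence
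produces an integrating factor for a certain $(n+1)$-form $\Pi$ on $U$. Finally
the equation $\d\Pi=\rho\wedge\Pi$ is solved on the frame bundle. This leaves an
unknown function in $\rho$, which is found by computing $\d\rho$ from the
derivatives of the frame components of $\X$.

We keep the idea of looking for an integrating factor, which is also the basis
of the solution of the inverse variational problem by Bryant, Griffiths and
Grossman~\cite[Theorem 1.2]{BGG}. Our simplification comes from writing
\[
\Pi=\d\omega-n\,\alpha\wedge\omega,
\]
where $\omega$ is the area form on $U$ and $\alpha$ is the pullback of the
$1$-form dual to $\X$. The gradient case is then the product rule, and
$\d\Pi=n\,\alpha\wedge\Pi$ follows by counting degrees. No connection form is
transformed, no component of $\X$ is differentiated, and the computation of
$\d\rho$ disappears. Lepage's theorem is not needed either. We describe
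effective forms by a contraction, as in Lychagin's theory~\cite{Ly}, and use
only that this contraction is adjoint to a wedge product, a fact familiar from
K\"ahler geometry. The operator $\d-n\,\alpha\wedge{}$ is the twisted
differential of Lichnerowicz. Its appearance reflects the known description of
\eqref{soli} as minimality with respect to a Weyl connection,
cf.~\cite[\S2.1.2]{Re}.

In \S2 we recall the two systems, derive the identity and prove the theorem.
Nothing is assumed beyond the first structure equation of a Riemannian metric.
All manifolds and maps are smooth.

\section{The equivalence theorem}

\subsection{\MA systems}
Let $\theta$ be a contact form on a manifold $N$ of dimension $2n+1$, with
kernel $D$, and let $\varphi$ be an $n$-form. The ideal
$\{\theta,\d\theta,\varphi\}$ which these forms generate in the exterior algebra
of $N$ is called a M.A.S. An \textit{equivalence} between two such systems is a
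diffeomorphism which pulls one ideal back onto the other. We will use
repeatedly that for a form $\eta$ the three conditions
\[
\theta\wedge\eta=0,\qquad \eta\equiv0 \pmod\theta,\qquad \eta|_D=0
\]
are the same.

\subsection{The minimal hypersurface system}
Let $(M,g)$ be an oriented Riemannian $(n+1)$-manifold and $\tau:U\to M$ its
unit tangent bundle. Locally on $U$, complete the tautological unit vector
$e_0$ to a positive orthonormal frame $e_0,\ldots,e_n$. The $1$-forms
$\omega_i=g(e_i,\tau'(\cdot))$ and the Levi-Civita connection forms
$\omega_{ik}=-\omega_{ki}$ satisfy
\begin{equation}\label{struc}
\d\omega_i=-\sum_{k=0}^n\omega_{ik}\wedge\omega_k .
\end{equation}
From now on indices run from $1$ to $n$. With $\theta=\omega_0$ and
$\pi_i=\omega_{0i}$, the forms $\theta,\omega_i,\pi_i$ are a local coframing of
$U$. Put
\[
\omega=\omega_1\wedge\cdots\wedge\omega_n,\qquad
\mu=-\frac1n\sum_i\pi_i\wedge\omega_{(i)},
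\]
where $\omega_{(i)}$ is $(-1)^{i-1}$ times the product $\omega$ with the factor
$\omega_i$ left out, so that $\omega_k\wedge\omega_{(i)}=\delta_{ik}\,\omega$.
The forms $\theta,\omega,\mu$ do not depend on the choice of $e_1,\ldots,e_n$
and are thus defined on all of $U$. From \eqref{struc} and $\omega_{ii}=0$ we
obtain
\begin{align}
\d\theta&=\sum_i\omega_i\wedge\pi_i,\label{dtheta}\\
\d\omega&=\sum_i\d\omega_i\wedge\omega_{(i)}
=\sum_i\pi_i\wedge\theta\wedge\omega_{(i)}=n\,\theta\wedge\mu.\label{domega}
\end{align}
These formulae are standard, see~\cite{Al,BGG,HM}. By the first one, $\theta$
is a contact form. If an oriented hypersurface is lifted to $U$ by its unit
normal, then $\theta$ pulls back to zero, $\omega$ to the area form and $\mu$
to $-H\omega$, where $\H=He_0$ and $H$ is the average of the principal
curvatures. Accordingly, the \textit{minimal hypersurface M.A.S.} is
\[
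\M_g=\{\theta,\d\theta,\mu\}.
\]
For a second metric $\bar g$, on $M$ or on any other oriented $(n+1)$-manifold,
the corresponding objects will carry a bar.

\subsection{The pseudosoliton system}
A vector field $\X$ on $M$ defines the function $X=g(\X,e_0)$ on $U$, and
\eqref{soli} reads $H+X=0$. The $\X$-\textit{pseudosoliton M.A.S.} is therefore
\[
\M_{g,\X}=\{\theta,\d\theta,\varphi\},\qquad \varphi=\mu-X\omega .
\]
Let $\X^\flat=g(\X,\cdot)$, $\alpha=\tau^*\X^\flat$ and
$\Pi=n\,\theta\wedge\varphi$. Since $\alpha\equiv X\theta$ modulo
$\omega_1,\ldots,\omega_n$, we have
$\alpha\wedge\omega=X\theta\wedge\omega$, and \eqref{domega} becomes the
identity
\begin{equation}\label{key}
\Pi=\d\omega-n\,\alpha\wedge\omega .
\end{equation}
The $(n+2)$-form $\d\alpha\wedge\omega$ vanishes, because it involves only the
$n+1$ forms $\theta,\omega_1,\ldots,\omega_n$. Hence
\begin{equation}\label{dPi}
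\d\Pi=n\,\alpha\wedge\d\omega=n\,\alpha\wedge\Pi .
\end{equation}
One half of the theorem is an immediate consequence of \eqref{key}.

\begin{proposition}\label{grad}
If $\X=\nabla_g u$, then $\M_{g,\X}$ is equivalent to $\M_{\bar g}$ for
$\bar g=e^{-2u}g$.
\end{proposition}

\begin{proof}
Let $\psi:U\to\bar U$ be multiplication by $e^u$. Then
$\psi^*\bar\theta=e^{-u}\theta$ and $\psi^*\bar\omega=e^{-nu}\omega$. As
$\alpha=\d u$, equations \eqref{domega} and \eqref{key} give
\[
n\,e^{-u}\,\theta\wedge\psi^*\bar\mu=\psi^*\d\bar\omega
=\d(e^{-nu}\omega)=e^{-nu}\,\Pi=n\,e^{-nu}\,\theta\wedge\varphi .
\]
Modulo $\theta$ we thus have $\psi^*\bar\mu\equiv e^{(1-n)u}\varphi$ and
$\psi^*\d\bar\theta\equiv e^{-u}\d\theta$, so that
$\psi^*\M_{\bar g}=\M_{g,\X}$.
\end{proof}

\subsection{The converse}
Now let $n\geq2$. Write $\Theta=\d\theta|_D$, and let $E_i,V_i$ be the basis of
$D$ dual to $\omega_i,\pi_i$. By \eqref{dtheta}, $\sum_iE_i\wedge V_i$ is the
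bivector inverse to $\Theta$. A form $\eta$ on $D$ is called
\textit{effective} if its contraction with this bivector,
\[
\Lambda\eta=\sum_i\eta(E_i,V_i,\,\cdot\,,\ldots,\cdot\,),
\]
is zero. This condition depends only on $\Theta$ up to a non-zero factor. The
forms $\mu|_D$ and $\varphi|_D$ are effective, since none of their monomials
contains both $\omega_i$ and $\pi_i$ for the same $i$.

\begin{lemma}\label{factor}
If $\M_{g,\X}$ is equivalent to a minimal hypersurface M.A.S., then
$e^{-nf}\Pi$ is closed for some function $f$ on $U$.
\end{lemma}

\begin{proof}
Suppose $\psi^*\M_{\bar g}=\M_{g,\X}$. The only $1$-forms in $\M_{g,\X}$ are
the multiples of $\theta$, so $\psi^*\bar\theta=c\,\theta$ with $c$ nowhere
zero. Thus $\psi'$ maps $D$ onto $\bar D$ and pulls $\bar\Theta$ back to
$c\,\Theta$. In particular $(\psi^*\bar\mu)|_D$ is effective and nowhere zero.
Since $\psi^*\bar\mu$ lies in $\M_{g,\X}$, there are a function $\gamma$ on $U$
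and an $(n-2)$-form $\beta$ on $D$ with
\[
\eta:=(\psi^*\bar\mu-\gamma\varphi)|_D=\Theta\wedge\beta,
\]
and $\eta$ is effective. Declare the monomials in $\omega_i,\pi_i$ to be
orthonormal. The adjoints of $\omega_i\wedge{}$ and $\pi_i\wedge{}$ are the
contractions with $E_i$ and $V_i$, so the adjoint of $\Theta\wedge{}$ is
$\Lambda$. Therefore
\[
|\eta|^2=\langle\Theta\wedge\beta,\eta\rangle
=\langle\beta,\Lambda\eta\rangle=0 .
\]
It follows that $\psi^*\bar\mu\equiv\gamma\varphi\pmod\theta$ and that $\gamma$
is nowhere zero. By \eqref{domega}, the form
$c\gamma\,\Pi=\psi^*(n\,\bar\theta\wedge\bar\mu)=\psi^*\d\bar\omega$ is closed.
Take $f=-\frac1n\log|c\gamma|$.
\end{proof}

We can now prove the

\begin{theorem}[Hungerb\"uhler--Mettler]\label{main}
Let $(M,g)$ be an oriented Riemannian manifold of dimension $n+1\geq3$ and
$\X\in\mathfrak{X}(M)$. Then $\X$ is a gradient vector field if and only if the
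$\X$-pseudosoliton M.A.S. is equivalent to a minimal hypersurface M.A.S.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{grad}, it remains to show that $\X$ is a gradient
whenever an equivalence exists. Take $f$ from Lemma~\ref{factor} and put
$\sigma=\d f-\alpha$. By \eqref{dPi},
\[
0=\d(e^{-nf}\Pi)=-n\,e^{-nf}\,\sigma\wedge\Pi,
\]
so $\sigma\wedge\varphi$ vanishes on $D$. If
$\sigma|_D=\sum_k(a_k\omega_k+b_k\pi_k)$, this says that on $D$
\[
0=-n\,\sigma\wedge\varphi
=\sum_{k\neq i}b_k\,\pi_k\wedge\pi_i\wedge\omega_{(i)}
+\sum_k(nXb_k-a_k)\,\pi_k\wedge\omega .
\]
The monomials on the right are linearly independent, and every $b_k$ occurs in
the first sum because $n\geq2$. Hence all $b_k$ vanish, and then so do all
$a_k$. In other words,
\begin{equation}\label{onD}
\d f=\tau^*\X^\flat\quad\text{on } D .
\end{equation}
The fibres of $\tau$ are connected and tangent to $D$. So \eqref{onD} shows
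that $f$ is constant on them, that is, $f=u\circ\tau$ for a smooth function $u$
on $M$. At a unit vector $e\in T_pM$, the differential $\tau'$ maps $D$ onto
$e^\perp$. Using \eqref{onD} once more, $\d u=\X^\flat$ on $e^\perp$. These
hyperplanes cover $T_pM$, and we conclude that $\X=\nabla_gu$.
\end{proof}

\subsection{Curves on surfaces}
The identities \eqref{key} and \eqref{dPi}, and with them
Proposition~\ref{grad}, also hold for $n=1$. The converse argument does not
apply there: the ideal contains the additional $1$-form $\varphi$, and
$(\sigma\wedge\varphi)|_D=0$ has the non-zero solution $\sigma=\varphi$. In
fact the converse is false for surfaces, as the examples in~\cite[\S2.5]{HM}
show.

\begin{thebibliography}{9}

\bibitem{Al}
R.~Albuquerque, \emph{A fundamental differential system of Riemannian
geometry}, arXiv:1112.3213.

\bibitem{BGG}
R.~Bryant, P.~Griffiths and D.~Grossman, \emph{Exterior differential systems
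and Euler-Lagrange partial differential equations}, Chicago Lectures in
Mathematics, University of Chicago Press, 2003, arXiv:math/0207039.

\bibitem{HM}
N.~Hungerb\"uhler and T.~Mettler, \emph{Soliton solutions of the mean curvature
flow and minimal hypersurfaces}, Proc. Amer. Math. Soc. \textbf{140} (2012),
2117--2126, arXiv:1104.4166.

\bibitem{HS}
N.~Hungerb\"uhler and K.~Smoczyk, \emph{Soliton solutions for the mean
curvature flow}, Differential Integral Equations \textbf{13} (2000),
1321--1345.

\bibitem{Ly}
V.~V.~Lychagin, \emph{Contact geometry and non-linear second-order differential
equations}, Russian Math. Surveys \textbf{34} (1979), no.~1, 149--180.

\bibitem{Re}
R.~Ream, \emph{The adjunction inequality for Weyl-harmonic maps},
arXiv:1909.05920.

\bibitem{Sm}
K.~Smoczyk, \emph{A relation between mean curvature flow solitons and minimal
submanifolds}, Math. Nachr. \textbf{229} (2001), 175--186.

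\end{thebibliography}

\end{document}
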